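\documentclass[secnumarabic,showpacs,amsmath,amssymb,prd]{revtex4}

\begin{document}

\title{A cosmology with variable c and no symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The varying-$c$ model of Shojaie and Farhoudi is recalled, and its
dynamics is extended to spatially compact universes of arbitrary
inhomogeneity and anisotropy. Its source is realized as a texture of
nonzero winding number, to which any matter of non-negative energy
may be added. It is shown that the integral of the cubed expansion
rate over every Cauchy surface has a positive topological lower
bound, for all three signs of the curvature. For a density parameter
$\Omega\geq1/\sqrt3$, the bound is sharp and is attained only by the
homogeneous model, whose characteristic equation $c=HR$ becomes the
equality case of a general law $c\leq HR$. The proof uses a new
monotone quantity for the harmonic map heat flow along the Ricci flow
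with surgery. Finally, a global recollapse is excluded, even for a
three-sphere, and, under the strong energy condition, the radius is
confined between two $t^{4/5}$ laws as long as the preferred
foliation exists.
\end{abstract}

\pacs{98.80.Jk, 04.20.Ex, 02.40.Vh}

\maketitle

\section{Introduction}

Cosmologies with a varying speed of light (VSL) were proposed as a
way to solve the horizon and flatness problems without
inflation~\cite{Moffat,Albrecht-Magueijo,Barrow}. In some of them $c$
drops suddenly, and in others it follows a power of the scale factor.
Shojaie and Farhoudi~\cite{SF} fixed this power by two Machian
assumptions. They found a Universe that starts from a Big Bang and
expands forever, for every sign of the curvature, with deceleration
parameter $q=1/4$ and with $c=HR$. A relation of the same form,
$c\propto\dot a$, has recently been argued for from supernova
data~\cite{Nguyen}.

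Two objections can be made to such a result. The first is that a
function $c(t)$ in the metric can be absorbed into the time
coordinate~\cite{Ellis-Uzan}. We accept this, and derive our main
inequality in a form that involves no clock. The second is that exact
homogeneity and isotropy are assumed. Inhomogeneous VSL models have
been studied through asymptotic series~\cite{Trachilis}, and the
stability theorems for non-accelerating cosmologies, such as
refs.~\cite{Andersson-Moncrief,BFW}, concern small perturbations.
Neither approach tells what a large inhomogeneity does.

For large inhomogeneities, the known results depend on the topology.
Barrow and Tipler~\cite{Barrow-Tipler}, and Kleban and
Senatore~\cite{Kleban-Senatore}, exclude a global recollapse when
space admits no metric of positive scalar curvature. This leaves out
the three-sphere, and, as ref.~\cite{Kleban-Senatore} points out, it
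does not control the size of the region that keeps expanding. Fischer
and Moncrief~\cite{Fischer-Moncrief} showed that the volume, in units
of the Hubble volume, decreases along a foliation of constant mean
curvature. By Perelman's work, its infimum in vacuum is the volume of
the hyperbolic part of the manifold~\cite{Perelman,Anderson,AST}. This
gives no positive bound for a sphere or a torus.

In this work, we obtain a positive bound for all three curvatures,
with no symmetry and no smallness assumption. The source of the model
is represented by a texture $\phi$. If $3\vartheta$ is the mean
curvature of any Cauchy surface and $\Omega\geq1/\sqrt3$, we prove
that $\int|\vartheta|^3dV$ is at least its value in the homogeneous
model, and that no other Cauchy data attain this value. For smaller
$\Omega$, we obtain the same inequality with a smaller constant.

The geometric core is a sharp volume estimate for a three-manifold
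whose scalar curvature is bounded below in terms of $|d\phi|^2$. Its
closest relatives are the hyperbolic volume bound just mentioned and
the theorem of Llarull~\cite{Llarull}. The scale-invariant form of the
latter~\cite{Listing} already forbids a maximal slice for a spherical
texture, but it does not bound the volume. Lee and Tam~\cite{Lee-Tam}
used the harmonic map heat flow along a smooth Ricci flow to extend
Llarull's theorem to rough data, and we use the same pair of flows.
The combination of scalar curvature and energy density is familiar
from the coupled flow of List and M\"uller~\cite{List,Muller}, and the
use of scalar curvature as a weight on necks is in the spirit of
ref.~\cite{Bamler-Kleiner}. To our knowledge, the monotone quantity,
the volume estimate and its cosmological consequences are new.

Section~\ref{Brief} recalls the model, and Sect.~\ref{Texture} gives
its field equation without symmetry. The volume estimate is derived
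for a smooth flow in Sect.~\ref{Flow} and carried through the
singularities in Sect.~\ref{Surgery}. It is applied to an arbitrary
slice in Sect.~\ref{Slice} and to the preferred frame in
Sect.~\ref{Frame}. The results and their limits are collected in
Sect.~\ref{Summary}.

\section{Brief review}\label{Brief}

The model of ref.~\cite{SF} has a Robertson-Walker metric with lapse
$c(t)$. The mass $M$ and the radius $R$ of the Universe are subject to
\begin{equation}
Mc^2=const.\quad\textrm{and}\quad\frac{GM}{Rc^2}=1\label{Brief1}
\end{equation}
with $G$ constant. Eliminating $M$ gives
\begin{equation}
c=c_0\left(\frac{R}{R_0}\right)^{-\frac14}\label{Brief2}
\end{equation}
for which only the constancy of the second ratio is needed. With
$H=\dot R/R$ and $q=-\ddot RR/\dot R^2$, the conclusions of
ref.~\cite{SF} are
\begin{equation}
R=R_0\left(\frac{t}{t_0}\right)^{\frac45},\qquad q=\frac14,\qquad
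t=\frac{4}{5H},\qquad c=HR\label{Brief3}
\end{equation}
The total pressure is $-\rho c^2/3$, and the density parameter
$\Omega>0$ is constant.

In terms of $d\tau=c\,dt$, the last relation reads $R=\tau$. With
signature $(-+++)$, the metric is therefore the coasting
metric~\cite{Kolb}
\begin{equation}
g=-d\tau^2+\tau^2\bar h\label{Brief4}
\end{equation}
where $\bar h$ has the constant curvature
\begin{equation}
\kappa=\Omega-1\label{Brief5}
\end{equation}
As $M$ and $R$ are finite, we take $\bar h$ to be a metric on a
closed, connected, oriented manifold $N$, which may be spherical, flat
or hyperbolic.

\section{The field equation with a texture}\label{Texture}

The geometry responds to $T_{ab}$ only through the product
$\Theta_{ab}=8\pi GT_{ab}/c^4$. Reference~\cite{SF} determines this
tensor on the homogeneous solution, so a choice of medium is needed to
go further. We choose a map $\phi$ from space-time to $N$, with the
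Lagrangian ${\rm Scal}_g-2\Omega\,{\rm tr}_g\phi^*\bar h$. Allowing for
other matter as well, the field equation is
\begin{equation}
G_{ab}=2\Omega\left[(\phi^*\bar h)_{ab}
-\frac12({\rm tr}_g\phi^*\bar h)\,g_{ab}\right]+\Theta^m_{ab}
\label{Tex1}
\end{equation}
and $\phi$ is a wave map. The Ricci tensor of~(\ref{Brief4}) is
$2(1+\kappa)\bar h=2\Omega\bar h$. Hence~(\ref{Brief4}), with $\phi$
the projection onto $N$ and $\Theta^m=0$, is an exact solution. For
the three-sphere, this is the texture of Davis~\cite{Davis}; see also
ref.~\cite{Kamionkowski-Toumbas}. From now on, $\Omega$ is simply the
coupling constant in~(\ref{Tex1}).

We make three assumptions. First, the space-time is smooth and
globally hyperbolic, with closed, connected, oriented Cauchy surfaces.
A smooth spacelike Cauchy surface will be called a slice, and it need
not be diffeomorphic to $N$. Second, the restriction of $\phi$ to a
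slice has degree $d\neq0$. The degree is the same on all slices, since
the restrictions are homotopic. Third, $\Theta^m(n,n)\geq0$ for every
timelike $n$. We put
\begin{equation}
V_*=|d|\,{\rm Vol}(N,\bar h)\quad\textrm{and}\quad
\lambda=\min\{1,\sqrt3\,\Omega\}\label{Tex2}
\end{equation}

Let a slice $\Sigma$ have metric $h$, scalar curvature $S$, future
unit normal $n$ and second fundamental form $\vartheta h+\sigma$, with
$\sigma$ trace-free. Positive $\vartheta$ means expansion. Writing
$e={\rm tr}_h\phi^*\bar h$, the Hamiltonian constraint is
\begin{equation}
S-2\Omega e+6\vartheta^2=|\sigma|^2+2\Omega|d\phi(n)|^2
+2\Theta^m(n,n)\geq0\label{Tex3}
\end{equation}
The next two sections are devoted to the following statement, which is
suggested by setting $\vartheta=1$ in~(\ref{Tex3}).

\medskip
\noindent\textbf{Volume estimate.} \emph{Let $(N,\bar h)$ and
$(\Sigma,h)$ be closed, connected, oriented Riemannian
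three-manifolds. Let $\bar h$ have sectional curvature at most
$\kappa$, where $\Omega=1+\kappa\geq1/\sqrt3$. If a smooth map
$\phi:\Sigma\to N$ of degree $d\neq0$ satisfies}
\begin{equation}
S\geq2\Omega e-6\label{Tex4}
\end{equation}
\emph{then ${\rm Vol}(\Sigma,h)\geq V_*$. If equality holds, $\phi$ is
a local isometry.}

\section{Ricci-flow approach}\label{Flow}

We deform the metric and the map in an auxiliary parameter $s$ by
\begin{equation}
\partial_sh=-2\,{\rm Ric},\qquad\partial_s\phi=\Delta\phi,\qquad
0\leq s\leq s_*=\frac{1}{4\Omega}\label{Flow1}
\end{equation}
where $\Delta\phi$ is the tension field. The map does not act back on
the metric. In this section, we work on an interval where the flow is
smooth. Put $\kappa_+=\max\{\kappa,0\}$ and
\begin{equation}
b=1-4\kappa s,\qquad L=b\,(\partial_s-\Delta),\qquad
u=bS-6\kappa,\qquad d\nu=b^{-\frac32}dV\label{Flow2}
\end{equation}
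Note that $b$ lies between $1$ and $1/\Omega$. From
$(\partial_s-\Delta)S=2|{\rm Ric}|^2\geq\frac23S^2$ and
$\partial_sdV=-S\,dV$, one gets
\begin{equation}
Lu\geq\frac23u^2+4\kappa u\quad\textrm{and}\quad
b\,\partial_sd\nu=-u\,d\nu\label{Flow3}
\end{equation}

Let $\phi_i$ be the components of $d\phi$ in an orthonormal frame that
evolves with the metric. The Ricci terms cancel in the Bochner formula
(compare ref.~\cite{Lee-Tam}), which becomes
$(D_s-\Delta)\phi_i=\sum_j\bar R(\phi_i,\phi_j)\phi_j$. Choose frames
at a point in which $d\phi$ is diagonal, with entries $\mu_i\geq0$.
The $i$th diagonal entry of the right-hand side is then at most
$\kappa\mu_i\sum_{j\neq i}\mu_j^2$. Therefore
\begin{equation}
(\partial_s-\Delta)e\leq4\kappa\sum_{i<j}\mu_i^2\mu_j^2
\leq\frac43\kappa_+e^2,\qquad
(\partial_s-\Delta)\sum_i\mu_i\leq\kappa\sum_{i\neq j}\mu_i\mu_j^2
\label{Flow4}
\end{equation}
The function $\sum\mu_i$ is only Lipschitz, and the second inequality
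holds in the weak sense. To justify it, replace $\sum\mu_i$ by
$\sum(\mu_i^2+\eta^2)^{1/2}$. This is a smooth function of the matrix
$d\phi$, and it is convex, being the trace norm of $d\phi$ stacked on
$\eta$ times the identity. Its Hessian term thus has the favourable
sign, its gradient is diagonal with entries
$\mu_i(\mu_i^2+\eta^2)^{-1/2}$, and one can let $\eta\to0$. The
inequalities below are understood in the same sense.

Now, with $x_i=\sqrt b\,\mu_i$, define
\begin{equation}
W=\epsilon\sum_ix_i^2+\frac{1-3\epsilon}{9}\Big(\sum_ix_i\Big)^2,
\qquad
\epsilon=\left\{\begin{array}{ll}
\frac13&\textrm{if }\kappa\geq0\\[2pt]
\frac{1}{2b^2}-\frac16&\textrm{if }\kappa<0
\end{array}\right.\label{Flow5}
\end{equation}
The restriction $\Omega\geq1/\sqrt3$ enters only here: it guarantees
$0\leq\epsilon\leq\frac13$ up to $s=s_*$. Consequently
\begin{equation}
\frac{be}{9}\leq W\leq\frac{be}{3},\qquad
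W^{\frac32}\geq x_1x_2x_3,\qquad W|_{s=0}=\frac e3\label{Flow6}
\end{equation}
We claim that $Y=W-1$ obeys
\begin{equation}
LY\leq4\kappa Y+4\kappa_+Y^2\label{Flow7}
\end{equation}
For $\kappa\geq0$, one has $W=be/3$, and~(\ref{Flow4}) gives
$LW\leq-4\kappa W+4\kappa W^2$, which is~(\ref{Flow7}). For
$\kappa<0$, put
\begin{equation}
p=\frac13\sum_{i<j}x_ix_j,\qquad
\zeta=\sum_ix_i^2-\frac13\Big(\sum_ix_i\Big)^2\label{Flow8}
\end{equation}
Then $W-p=\zeta/(2b^2)$, so the variation of $\epsilon$ contributes
$b\,\zeta\,\partial_s\epsilon=8\kappa(W-p)$ to $LW$. The factor $b$ in
$x_i^2$ contributes $-4\kappa W$. Together with~(\ref{Flow4}), this
yields
\begin{equation}
LW\leq4\kappa(W-2p+P),\qquad
P=\epsilon\sum_{i<j}x_i^2x_j^2
+\frac{1-3\epsilon}{18}\Big(\sum_ix_i\Big)\sum_{i\neq j}x_ix_j^2
\label{Flow9}
\end{equation}
By the Cauchy-Schwarz inequality, $\sum_{i<j}x_i^2x_j^2\geq3p^2$ and
$2(\sum x_i)\sum_{i\neq j}x_ix_j^2\geq(\sum_{i\neq j}x_ix_j)^2=36p^2$.
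Hence $P\geq p^2$, and $LW\leq4\kappa Y+4\kappa(p-1)^2\leq4\kappa Y$,
as claimed.

Next, consider $v=6\Omega Y-u$. The hypothesis~(\ref{Tex4}) says
exactly that $v\leq0$ at $s=0$. Combining~(\ref{Flow3})
and~(\ref{Flow7}), one finds
\begin{equation}
Lv\leq\left[4\kappa+\frac23(6\Omega Y+u)\right]v
-24\Omega(\Omega-\kappa_+)Y^2\label{Flow10}
\end{equation}
Since $\Omega>\kappa_+$, the maximum principle preserves $v\leq0$. (In
the weak setting, multiply by the positive part of $v$, integrate and
use Gronwall's lemma.) That is, $bS\geq6\Omega W-6$, and in particular
\begin{equation}
S\geq Ae-C_0\label{Flow11}
\end{equation}
where $C_0=6\max\{1,\Omega\}$, with $A=2\Omega$ for $\kappa\geq0$ and
$A=2\Omega/3$ for $\kappa<0$. Thus $e$ is bounded as long as the
curvature is, and the map stays smooth as long as the metric does.

Finally, let $y=1+4\Omega sY$, which is positive for $s<s_*$. Using
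$b+4\kappa s=1$ and~(\ref{Flow7}), one gets
\begin{equation}
Ly\leq4\Omega Y(1+4\kappa_+sY)\leq4\Omega Yy\label{Flow12}
\end{equation}
and so, by convexity, $Ly^{3/2}\leq6\Omega Yy^{3/2}$. The quantity
\begin{equation}
I(s)=\int\big(1-4\Omega s+4\Omega sW\big)^{\frac32}d\nu\label{Flow13}
\end{equation}
is therefore monotone:
\begin{equation}
b\,\frac{dI}{ds}\leq\int v\,y^{\frac32}d\nu\leq0\label{Flow14}
\end{equation}
At the two ends of the interval, (\ref{Flow6}) gives
\begin{equation}
I(0)={\rm Vol}(\Sigma,h),\qquad
I(s_*)=\int W^{\frac32}d\nu\geq\int\mu_1\mu_2\mu_3\,dV\geq V_*
\label{Flow15}
\end{equation}
This proves the volume estimate when the Ricci flow is smooth up to
$s_*$.

\section{The flow with surgery}\label{Surgery}

In general, the metric becomes singular before $s_*$. We use
Perelman's flow with surgery~\cite{Perelman}, in the form of
Definition~73.1, Lemmas~71.1 and~72.24 and Proposition~77.2 of
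ref.~\cite{Kleiner-Lott}. On a bounded interval its parameters may be
taken constant, since the conclusion of Lemma~71.1 persists when the
surgery radius is decreased. The facts we need are these.

There is an $r>0$ such that, for every sufficiently small $\delta$,
there are a radius $\ell<\delta^2r$ and a Ricci flow with surgery on
$[0,s_*]$ starting from $h$. It has finitely many singular times, and
its manifolds are closed and oriented, though possibly disconnected or
empty. At a singular time $s_1$, a compact submanifold $X$ is
retained, and the following hold.
\begin{itemize}
\item[(a)] The boundary spheres of $X$ are the central spheres of
disjoint necks $\mathbb S^2\times\{|z|<1/\delta\}$, which meet $X$ in
$z\geq0$. The metric converges smoothly on $X$ and on the necks as
$s\uparrow s_1$. For $-\frac12\leq s'<0$, where
$s'=(s-s_1)/\ell^2$, each neck is untouched by surgery. In units of
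$\ell$, it is $\delta$-close, with derivatives, to the cylinder
$dz^2+2(1-s')g_{\mathbb S^2}$, whose scalar curvature is $1/(1-s')$.
\item[(b)] The complement of $X$ is discarded. Just before $s_1$, it
has $S\geq\frac12(\delta r)^{-2}$. (This follows from the definition
of the discarded set and the bound $|\partial_sS|\leq CS^2$ in
canonical neighbourhoods.)
\item[(c)] Each boundary sphere is capped by a ball. The new metric
differs from the old one only on the ball and on a collar
$0\leq z\leq z_0$, with $z_0$ universal. There it has
$S\geq C^{-1}\ell^{-2}$ and volume at most $C\ell^3$. This capping can
be performed on any sufficiently precise neck.
\end{itemize}
Below, $C$ denotes constants independent of $\delta$, and $o(1)$
refers to $\delta\to0$. We must continue the map through each surgery,
preserving $v\leq0$ and the degree, and losing almost nothing in $I$.

For this, we need a uniform bound on $e$. Fix $B$ with
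$2\kappa_+<B<A$. Choose $S_1>0$, larger than the initial maximum of
$S$, and then $K$, so large that
\begin{equation}
\frac{S_1+C_0}{A}<\frac{KS_1}{BK+S_1}\label{Sur1}
\end{equation}
These constants do not depend on $\delta$. Define
\begin{equation}
f(S)=f_0+f_1,\qquad f_0=\frac{KS}{BK+S},\qquad
f_1=\frac{KS}{\ell^{-2}+S}\label{Sur2}
\end{equation}
We show that the flow can be continued so that
\begin{equation}
v\leq0\ \textrm{ everywhere},\qquad
e\leq f(S)\ \textrm{ wherever }S\geq S_1\label{Sur3}
\end{equation}
By~(\ref{Flow11}) and~(\ref{Sur1}), these conditions imply $e<2K$
everywhere.

The conditions~(\ref{Sur3}) hold initially. Between surgeries, the
first is preserved by~(\ref{Flow10}). For the second, note that $f$ is
increasing and concave for $S>0$, and that, for small $\delta$,
\begin{equation}
S^2f'=Bf_0^2+\frac{f_1^2}{K\ell^2}
\geq\frac{f^2}{B^{-1}+K\ell^2}\geq2\kappa_+f^2\label{Sur4}
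\end{equation}
Hence $(\partial_s-\Delta)f(S)\geq\frac43\kappa_+f^2$,
and~(\ref{Flow4}) gives
\begin{equation}
(\partial_s-\Delta)(e-f)\leq\frac43\kappa_+(e+f)(e-f)\label{Sur5}
\end{equation}
on $\{S>S_1\}$. Where $S=S_1$, one has $e<f$ by~(\ref{Flow11})
and~(\ref{Sur1}). So the maximum principle applies.

At a singular time, the bound on $e$ and interior parabolic estimates
give a smooth limit of $\phi$ on $X$ and on the necks. Fix a universal
$Z$ and a smooth even function $\chi(z)\in[0,1]$ with
\begin{equation}
\chi=0\ \textrm{ for }|z|\leq z_0+1,\qquad
\chi=1\ \textrm{ for }|z|\geq Z,\qquad
(|z|+5)\,|\chi'|\leq\frac1{40}\label{Sur6}
\end{equation}
This is possible because $\int dz/(z+5)$ diverges. We shall alter the
map only on $|z|\leq Z$ and on the caps. All altered points thus lie
within distance $C\ell$ of discarded points. By~(a), it follows that
no earlier alteration meets the region $|z|\leq1/(2\delta)$,
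$-\frac12\leq s'<0$, of a given neck.

At $s'=-\frac12$, the neck has $\ell^2S=\frac23+o(1)$, so~(\ref{Sur3})
gives $e\leq\frac75K+o(1)$. In units of $\ell$, one has
$(\partial_{s'}-\Delta)e\leq C\ell^2$ and $|\Delta z^2|\leq C$ in the
region above. Therefore
\begin{equation}
e\leq\frac75K+o(1)+8K\delta^2z^2
+C(\delta^2+\ell^2)\left(s'+\frac12\right)\label{Sur7}
\end{equation}
because the right-hand side is a supersolution that dominates $e$
initially and at $|z|=1/(2\delta)$. In particular,
$e\leq\frac75K+o(1)$ on $|z|\leq Z$ at time $s_1$. On the other hand,
$\ell^2S=1+o(1)$ at that time, so $f(S)=\frac32K+o(1)$. This gap
leaves room to cut off the map.

Let $o\in N$ be the image of a point of the central sphere, and write
$\phi=\exp_o\xi$ on $|z|\leq Z$. As the central sphere has diameter
less than $5\ell$, one has
\begin{equation}
|\xi|\leq(1+o(1))\,(|z|+5)\,\ell\,\sqrt{7K/5}\label{Sur8}
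\end{equation}
Replace $\phi$ by $\exp_o(\chi\xi)$, and extend it by the constant $o$
over the cap. On a ball of radius $C\ell$, the exponential map
distorts lengths by a factor $1+o(1)$. So, by~(\ref{Sur6})
and~(\ref{Sur8}), the new map has
\begin{equation}
e\leq\left(\frac{41}{40}\right)^2\frac75K+o(1)<1.48\,K<f(S)
\label{Sur9}
\end{equation}
on $z_0\leq z\leq Z$, and it has $e=0$ where the metric was changed.
Throughout the altered region, $S\geq C^{-1}\ell^{-2}$ and $W\leq C$,
so $v\leq0$ there. Thus~(\ref{Sur3}) survives the surgery.

To follow the degree, apply the same cutoff on both sides of every
central sphere at a time just before $s_1$. The result is homotopic to
$\phi$ and constant near these spheres. Hence the degree is the sum of
a retained part and a discarded part. Cap the discarded part as
in~(c). This gives a closed oriented three-manifold with
$S\geq\frac12(\delta r)^{-2}$ and $e<2K$. Compose its map with a fixed
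smooth map $N\to\mathbb S^3$ of degree one. For small $\delta$, a
constant rescaling of the metric makes the composition $1$-Lipschitz
while leaving $S>6$. Llarull's theorem~\cite{Llarull} states that a
$1$-Lipschitz map of nonzero degree from a closed connected spin
three-manifold with $S\geq6$ to the unit three-sphere is an isometry,
which would force $S=6$. Every oriented three-manifold is spin, so the
discarded degree is zero. The total degree therefore remains $d$, and
in particular the flow does not become extinct.

It remains to add up the changes in $I$. The integrand is bounded
since $e<2K$, and discarding a region only lowers $I$. So each neck
raises $I$ by at most $C\ell^3$. Each neck also lowers the volume by
at least $\ell^3/\delta$, because its half $z<0$ is discarded. Between
surgeries, the logarithm of the volume grows at a rate at most $C_0$,
by~(\ref{Flow11}). The total number of necks is hence at most
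$C\delta\ell^{-3}$, and their total contribution to $I$ is at most
$C\delta$. For every $s$ before the first singular time, one obtains
\begin{equation}
V_*\leq I(s_*)\leq I(s)+C\delta\leq{\rm Vol}(\Sigma,h)+C\delta
\label{Sur10}
\end{equation}
Here $I(s)$ does not depend on $\delta$. Letting $\delta\to0$ proves
the inequality.

If ${\rm Vol}(\Sigma,h)=V_*$, the same limit shows that $I$ is
constant for small $s$. Then~(\ref{Flow14}) forces $v=0$,
and~(\ref{Flow10}) forces $Y=0$. Thus $e=3$ initially, which gives
$\mu_1\mu_2\mu_3\leq1$. But the integral of $\mu_1\mu_2\mu_3$ is at
least $V_*={\rm Vol}(\Sigma,h)$. Hence all $\mu_i=1$, and the proof of
the volume estimate is complete.

The range $0<\Omega<1/\sqrt3$ reduces to the one already treated. The
metric $\lambda\bar h$ has curvature
$\kappa/\lambda=1/\sqrt3-1/\lambda\leq1/\sqrt3-1$, and~(\ref{Tex4}) is
the hypothesis of the volume estimate for this metric with coupling
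$1/\sqrt3$. So, for every $\Omega>0$,
\begin{equation}
S\geq2\Omega e-6\quad\Longrightarrow\quad
{\rm Vol}(\Sigma,h)\geq\lambda^{\frac32}V_*\label{Sur11}
\end{equation}

\section{The expansion of an arbitrary slice}\label{Slice}

We return to the space-time. On a slice, put $U=S-2\Omega e$. Under
the conformal change $\tilde h=w^4h$, it transforms as
\begin{equation}
\tilde U=w^{-5}(-8\Delta w+Uw)\label{Sli1}
\end{equation}
The lowest eigenvalue of $-8\Delta+U$ must be negative. Otherwise, its
eigenfunction would give $\tilde U\geq0$, and small constant multiples
of $\tilde h$ would contradict~(\ref{Sur11}). A small multiple of this
eigenfunction is then a subsolution of
\begin{equation}
-8\Delta w+Uw=-6w^5\label{Sli2}
\end{equation}
and a large constant is a supersolution. So there is a positive
solution $w$. It has $\tilde U=-6$, and~(\ref{Sur11}) gives
$\tilde V\equiv\int w^6dV\geq\lambda^{3/2}V_*$. Multiplying~(\ref{Sli2})
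by $w$, and using~(\ref{Tex3}) and H\"older's inequality, one gets
\begin{equation}
6\tilde V=-\int\big(8|\nabla w|^2+Uw^2\big)dV
\leq6\int\vartheta^2w^2dV
\leq6\left(\int|\vartheta|^3dV\right)^{\frac23}\tilde V^{\frac13}
\label{Sli3}
\end{equation}
Therefore, every slice satisfies
\begin{equation}
\int_\Sigma|\vartheta|^3dV\geq\lambda^{\frac32}V_*\label{Sli4}
\end{equation}

Suppose that $\lambda=1$ and that equality holds. Then $w$ is constant
and the right-hand side of~(\ref{Tex3}) vanishes. That is, $\sigma=0$,
$d\phi(n)=0$ and $\Theta^m(n,n)=0$. Also, $\vartheta^2=w^4$
by~(\ref{Sli2}), and the rigidity in the volume estimate gives
$\vartheta^2h=\phi^*\bar h$. These are the Cauchy data
of~(\ref{Brief4}) at $\tau=1/|\vartheta|$, up to a finite covering and
time reversal. Conversely, these data give equality.

The bound can be localized to the expanding part of the slice. Assume
that some slice $\Sigma_0$ has $\vartheta>0$ everywhere, and let
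$\Sigma$ be any slice in its chronological future. We use a theorem of
Gerhardt~\cite{Gerhardt}, which requires no energy condition. If $F$
is smooth on the region between $\Sigma_0$ and $\Sigma$, with
$F<\vartheta$ on $\Sigma_0$ and $F>\vartheta$ on $\Sigma$, then this
region contains a slice $\Sigma'$ on which $\vartheta=F$.

Let $\vartheta_+=\max\{\vartheta,0\}$, take a small $\eta>0$, and
choose a smooth $\psi$ on $\Sigma$ with
$\vartheta_+\leq\psi\leq\vartheta_++\eta$. Extend $\psi$ along the
normal geodesics to a collar of width $\eta$, and multiply it by a
cutoff with values in $[0,1]$ that equals one on $\Sigma$. Let $F$ be
this function plus $\eta$. The barrier conditions then hold.

In the collar, $\Sigma'$ is a spacelike graph over part of $\Sigma$,
so its volume element is at most $1+C\eta$ times that of $\Sigma$.
Outside the collar, $F=\eta$. The volume of $\Sigma'$ is bounded
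independently of $\eta$, since $\Sigma'$ is a spacelike graph in a
fixed compact region. Hence
\begin{equation}
\lambda^{\frac32}V_*\leq\int_{\Sigma'}F^3dV
\leq(1+C\eta)\int_\Sigma(\vartheta_++2\eta)^3dV+C\eta^3\label{Sli5}
\end{equation}
and, as $\eta\to0$,
\begin{equation}
\int_\Sigma\vartheta_+^3\,dV\geq\lambda^{\frac32}V_*\label{Sli6}
\end{equation}
In particular, no later slice is maximal or everywhere contracting.
Moreover, if $\vartheta\leq\vartheta_1$ on $\Sigma$, then the
expanding part of $\Sigma$ has volume at least
$\lambda^{3/2}V_*/\vartheta_1^3$.

It is worth noting that these results apply to a large family of
universes. Take any metric, any map of nonzero degree, any
transverse-traceless tensor $\sigma_0$ and any constant $\vartheta>0$,
with $d\phi(n)=0$ and $\Theta^m=0$. In the conformal method, the
constraints reduce to
$-8\Delta w+Uw=|\sigma_0|^2w^{-7}-6\vartheta^2w^5$. This equation has
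sub- and supersolutions of the same form as~(\ref{Sli2}), and so it is
solvable however large the inhomogeneity is.

\section{The dynamics in the preferred frame}\label{Frame}

Without symmetry, we take the preferred frame to be a foliation by
slices of constant mean curvature $3\vartheta>0$. In this section, we
also assume that $\Theta^m$ obeys the strong energy condition. The
texture contributes $2\Omega|d\phi(n)|^2$ to the space-time Ricci
component $R_{ab}n^an^b$, so this component is non-negative. Every
slice of constant $\vartheta>0$ then belongs to such a foliation, at
least locally in time.

Label the leaves by $\tau$, normalized so that the lapse $\mathcal N$
has volume average $\langle\mathcal N\rangle=1$. If $V$ is the volume
of a leaf, define its radius by
\begin{equation}
R=\left(\frac{V}{V_*}\right)^{\frac13}\label{Fra1}
\end{equation}
Define $c$ by the Machian law~(\ref{Brief2}) and the cosmological time
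by $dt=d\tau/c$. For the homogeneous solution, these are the variables
of Sect.~\ref{Brief}. Since $dV/d\tau=3\vartheta V$, one has
\begin{equation}
H=c\,\vartheta\quad\textrm{and}\quad
\frac{dR}{d\tau}=\vartheta R=\frac{HR}{c}\label{Fra2}
\end{equation}
Thus the inequality~(\ref{Sli4}) reads
\begin{equation}
HR\geq\sqrt\lambda\,c\label{Fra3}
\end{equation}

The evolution of the mean curvature is governed by
\begin{equation}
3\frac{d\vartheta}{d\tau}=\Delta\mathcal N
-\mathcal N\big(3\vartheta^2+|\sigma|^2+R_{ab}n^an^b\big)\label{Fra4}
\end{equation}
Averaging it over a leaf gives the monotonicity of Fischer and
Moncrief~\cite{Fischer-Moncrief} in the form
\begin{equation}
\frac{d\ln(HR/c)}{d\ln R}=-Q,\qquad
Q=\frac{\langle\mathcal N(|\sigma|^2+R_{ab}n^an^b)\rangle}
{3\vartheta^2}\geq0\label{Fra5}
\end{equation}
As $q=-d\ln(HR)/d\ln R$ and $c\propto R^{-1/4}$, it follows that
$q=\frac14+Q$. The lower bound~(\ref{Fra3}) now limits the total
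excess deceleration. If the index $0$ refers to any chosen leaf, then
on every later leaf
\begin{equation}
q\geq\frac14\quad\textrm{and}\quad
\int_{R_0}^{R}\left(q-\frac14\right)d\ln R
\leq\ln\frac{H_0R_0}{\sqrt\lambda\,c_0}\label{Fra6}
\end{equation}

Furthermore, relation~(\ref{Brief2}) gives
\begin{equation}
\frac{d}{dt}\left(\frac{R}{R_0}\right)^{\frac54}
=\frac{5c_0}{4R_0}\,\frac{HR}{c}\label{Fra7}
\end{equation}
Integrating this with~(\ref{Fra3}) and~(\ref{Fra5}), one finds, for
$t\geq t_0$,
\begin{equation}
1+\frac{5\sqrt\lambda\,c_0}{4R_0}(t-t_0)
\leq\left(\frac{R}{R_0}\right)^{\frac54}
\leq1+\frac54H_0(t-t_0)\label{Fra8}
\end{equation}
If the foliation continues until $\vartheta\to0$, then~(\ref{Fra3})
gives $R\to\infty$, and~(\ref{Fra8}) gives $t\to\infty$. The ratio
$HR/c$ decreases to a limit that is at least $\sqrt\lambda$. Hence
$R/t^{4/5}$ tends to a positive constant, $Ht\to\frac45$, and the mean
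of $q$ with respect to $\ln R$ tends to $\frac14$.

Towards the past, $HR/c$ is at least its value at $t_0$, so the upper
bound in~(\ref{Fra8}) holds for $t\leq t_0$ too. Every earlier leaf
therefore satisfies
\begin{equation}
t_0-t<\frac{4}{5H_0}\label{Fra9}
\end{equation}
The past is genuinely incomplete: by Hawking's
theorem~\cite{Hawking-Ellis}, no past-directed timelike curve from the
leaf $t_0$ is longer than $c_0/H_0$.

\section{Summary and discussion}\label{Summary}

Under the three assumptions of Sect.~\ref{Texture}, and for
$\Omega\geq1/\sqrt3$, the relations~(\ref{Brief3}) of the homogeneous
model are the extreme cases of inequalities that hold without any
symmetry. Every slice obeys $\int|\vartheta|^3dV\geq V_*$, with
equality only for the data of that model. After one everywhere
expanding slice, the expanding part of each later slice satisfies the
bound by itself. In the preferred frame, one has
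\begin{equation}
c\leq HR\label{Sum1}
\end{equation}
With the strong energy condition, moreover, $q\geq\frac14$ with an
integrable excess, the age is at most $4/(5H)$, and the radius lies
between the two $t^{4/5}$ laws~(\ref{Fra8}). The sharp range covers
all spherical and flat models, and the hyperbolic ones with
$\Omega\geq0.58$.

For comparison, the topological bound that ignores the texture is zero
for the sphere and the torus. For $\Sigma=N$ hyperbolic, it is
$(1-\Omega)^{3/2}V_*$. The estimate~(\ref{Sli4}) is stronger than this
whenever $\Omega>1/(1+\sqrt3)$. For $\Omega<1/\sqrt3$, all the
qualitative conclusions remain true, but we have not proved the
inequality with the constant $V_*$. The method stops there because $W$
ceases to be a convex function of $d\phi$.

The hypotheses on the texture cannot simply be dropped. A closed dust
universe with constant $\phi$ has $d=0$ and recollapses. Also, if the
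target is rescaled to the unit three-sphere, the coefficient of the
energy density in the Lagrangian is $2\Omega/\kappa$, which takes
every value greater than $2$. At the value $2$, the Einstein static
universe is a solution, and all its homogeneous slices are maximal. So
the range of couplings treated here for the sphere is optimal.

The spherical texture is known to have unstable modes when its
gravitational back-reaction is neglected~\cite{Chen}. Our inequalities
do not require it to stay nearly homogeneous, but they do require it
to stay smooth, so that it cannot unwind. We have not proved that a
solution with large data exists for all future time, or that it
converges to~(\ref{Brief4}). Black holes are not excluded,
and~(\ref{Fra8}) is asserted only as long as the foliation exists.
What is excluded is a global recollapse.

Finally, the number $1/4$ and the exponent $4/5$ belong to the clock
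defined by~(\ref{Brief2}). In the averaged proper time $\tau$, the
same results say that $R$ is concave, with slope at least
$\sqrt\lambda$. The inequalities~(\ref{Sli4}) and~(\ref{Sli6}) refer
to no clock, and they hold equally in general relativity with a
constant speed of light.

\end{document}
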